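\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\tor}{\operatorname{tor}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}(2,\mathbf C)}
\newcommand{\C}{\mathbf C}
\newcommand{\eps}{\varepsilon}

\title{Mutation and higher-dimensional Reidemeister torsion for hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compose a lift of the holonomy of a hyperbolic knot with the $n$-dimensional irreducible representation of $\SL$. We show that the resulting Reidemeister torsion is invariant under Conway mutation exactly when $n\le 3$, or $n=4$ and the meridian has trace $+2$. It is invariant under genus two mutation exactly when $n\le3$.
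\end{abstract}

\section{Introduction}

Consider a hyperbolic knot $K\subset S^3$, with exterior $M$ and meridian $\mu$. A Conway sphere meets $K$ in four points, and it has three rotations of order two that permute these points freely. Regluing its two sides by one such rotation $\tau$ produces a Conway mutant $K^\tau$. Genus two mutation is the same operation for a closed genus two surface in $M$ and its hyperelliptic involution. In both cases the result is a hyperbolic knot in $S^3$ \cite{Ruberman,DGST}.

For $\eps=\pm1$, let $\rho:\pi_1(M)\to\SL$ be the lift of the holonomy with $\tr\rho(\mu)=2\eps$. For $n\ge2$, let $V_n=\operatorname{Sym}^{n-1}\C^2$, and write
$$\tor_n^\eps(K)$$
for the Reidemeister torsion of $M$ with coefficients in $V_n$ twisted by $\rho$. If $n$ is even, these coefficients are acyclic and the torsion is a nonzero complex number. If $n$ is odd, we use the homology bases given by the meridian \cite{Porti,MP14}. In that case $\eps$ plays no role and the torsion is taken up to sign.

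\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\eps=\pm1$.
\begin{itemize}
\item[(i)] If $n\le3$ or $(n,\eps)=(4,+1)$, then $\tor_n^\eps(K)=\tor_n^\eps(K^\tau)$ for every hyperbolic knot $K$ and every Conway mutant $K^\tau$.
\item[(ii)] In every other case there are infinitely many pairs of hyperbolic Montesinos knots, related by a Conway mutation, with $\tor_n^\eps(K)\ne\pm\tor_n^\eps(K^\tau)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:genus2}
The torsion $\tor_n^\eps$ of hyperbolic knots is invariant under genus two mutation if and only if $n\le3$.
\end{theorem}

The cases $n\le3$ of both theorems are known, and we quote them. The case $n=2$ is the theorem of Menal-Ferrer and Porti \cite{MP}; their preprint treats Conway mutation and the published version treats genus two mutation. The case $n=3$ is due to Porti \cite{Porti}, see also \cite{MP}. For the Conway and Kinoshita--Terasaka knots, the computations in \cite{MP} give different torsions when $(n,\eps)=(4,-1)$ or $n=6$, and equal torsions when $(n,\eps)=(4,+1)$. The preprint asks whether this last equality always holds. Theorem~\ref{thm:main} answers that it does, and that no further case of invariance exists. Twisted Alexander polynomials were already known to distinguish some mutants \cite{Wada,DFJ}.

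For (i) we take from \cite{MP} the idea of studying isotropic planes in a four-dimensional cohomology group of the sphere. We work in parabolic cohomology, and we locate the relevant plane with the classical constructions of Eichler and Bers \cite{Eichler,Bers}. For (ii) we attach a linear operator to each rational tangle. Invariance would force these operators to generate a solvable group, and an expansion valid for all $n$ shows that they do not.

Section~\ref{sec:mutation} contains the gluing formula, and Section~\ref{sec:four} proves invariance for $(4,+1)$. The operators are introduced in Section~\ref{sec:montesinos} and computed in Section~\ref{sec:expansion}, which completes Theorem~\ref{thm:main}. Theorem~\ref{thm:genus2} is proved in Section~\ref{sec:genus2}.

\section{Mutation}\label{sec:mutation}

\subsection{Cohomology with twisted coefficients}

All cohomology has coefficients in $V=V_n$, twisted by the representation under consideration. Let $X$ be a compact oriented 3-manifold whose interior is hyperbolic of finite volume, with a lift of its holonomy. We use the following facts from \cite{MP12,MP14}.
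\begin{itemize}
\item[(a)] $H^1(X)\to H^1(\partial X)$ is injective, and $H^2(X)\to H^2(\partial X)$ is an isomorphism.
\item[(b)] For $n$ even, $X$ and $\partial X$ are acyclic if each boundary torus contains an element of trace $-2$. The longitude of a knot is such an element.
\item[(c)] For $n$ odd, choose on each boundary torus $T_j$ a slope $\theta_j$ and an invariant vector $v_j\neq0$. Then the $\theta_j\otimes v_j$ form a basis of $H_1(X)$ and the $T_j\otimes v_j$ form a basis of $H_2(X)$. Dually, $H^1(X)\cong\bigoplus_j H^1(\theta_j)$.
\end{itemize}
For $n$ odd, $\tor_n^\eps(K)$ is defined with the bases (c) for the slope $\mu$.

\subsection{A gluing formula}

A Conway sphere cuts $M$ into tangle exteriors $M_1$ and $M_2$ along a four-holed sphere $S$. Let $A_k=M_k\cap\partial M$, a pair of annuli, and set
$$P(S)=\ker\big(H^1(S)\to H^1(\partial S)\big),\qquad L_k=\ker\big(H^1(M_k)\to H^1(A_k)\big).$$

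\begin{lemma}\label{lem:diagram}
If $\rho$ is irreducible on $\pi_1(S)$, then $S$, $M_1$ and $M_2$ have cohomology only in degree one. The Mayer--Vietoris maps give a diagram with exact rows
$$
\begin{CD}
0\to L_1\oplus L_2 @>>> H^1(M_1)\oplus H^1(M_2) @>>> H^1(A_1)\oplus H^1(A_2)\to 0\\
@VVV @VVV @VVV\\
0\to P(S) @>>> H^1(S) @>>> H^1(\partial S)\to0
\end{CD}
$$
whose left vertical arrow is an isomorphism.
\end{lemma}

\begin{proof}
The image of $\pi_1(S)$ is irreducible and contains a parabolic, so it is Zariski dense and the groups $H^0$ vanish. By duality $H^2(S,\partial S)=0$, so the lower row is exact. Compare the Mayer--Vietoris sequences of $M$ and of $\partial M=A_1\cup A_2$. The composition $H^1(S)\to H^1(\partial S)\to H^2(\partial M)$ is onto. By (a), $H^1(S)\to H^2(M)$ is onto, and hence $H^2(M_k)=0$.

The middle arrow therefore has kernel $H^1(M)$ and cokernel $H^2(M)$. The right arrow has cokernel $H^2(\partial M)$. Its kernel is zero for $n$ even, and for $n$ odd it is a line, onto which $H^1(M)$ maps isomorphically by (c). So the right square induces isomorphisms on vertical kernels and cokernels, and is thus cartesian. The remaining assertions follow.
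\end{proof}

Choose bases for the outer terms of the diagram, and lift them to bases $b_k$ of $H^1(M_k)$ and $b$ of $H^1(S)$. The multiplicativity of torsion \cite{Milnor} gives
\begin{equation}\label{eqn:gluing}
\tor_n^\eps(K)=\pm\frac{\tor(M_1,b_1)\tor(M_2,b_2)}{\tor(S,b)}\;\delta\,\delta_\partial .
\end{equation}
Here $\delta$ is the determinant of the left arrow and $\delta_\partial$ is the torsion of the right arrow. For $n$ even, $\delta_\partial$ is a determinant and the sign depends only on dimensions. For $n$ odd, $\delta_\partial$ is computed with the bases of the kernel and cokernel given by (c). The opposite convention for torsion inverts everything, which does not affect our results.

\subsection{The action of the rotations}

Suppose that $S$ is essential; otherwise $K^\tau=K$. The three rotations preserve the character of every representation of $\pi_1(S)$ whose four meridians have equal traces. Hence they lift to the flat bundle over $S$, and regluing by a lift yields the lift of the holonomy of $K^\tau$ with the same $\eps$ \cite{Ruberman,Tillmann}.

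Over a fixed point, a lift acts by a matrix $a\neq\pm1$ with $a^2=\pm1$, so $a^2=-1$. The lifts therefore generate a quaternion group $Q$ of order eight. For $n$ even its central element acts on cohomology as $-1$. It follows that \emph{$Q$ acts with determinant one on every invariant plane}.

Identify $L_2$ with its image in $P(S)$, and let $B_2$ be the image of $H^1(A_2)$ in $H^1(\partial S)$. Mutation changes only the inclusion of $S$ in $M_2$. So if $n$ is even and $\tau\in Q$ preserves $L_2$ and $B_2$, then \eqref{eqn:gluing} gives
\begin{equation}\label{eqn:ratio}
\tor_n^\eps(K^\tau)/\tor_n^\eps(K)=\det(\tau|_{L_2})\det(\tau|_{B_2}).
\end{equation}

\section{Invariance when $n=4$ and $\tr\rho(\mu)=+2$}\label{sec:four}

In this section $S$ is essential and $\eps=+1$. The meridians are unipotent, so $H^1(\partial S)$ is a sum of four lines and $\dim P(S)=2n-4$. By \eqref{eqn:ratio}, it is enough to show that for $n=4$ both $B_2$ and $L_2$ are $Q$-invariant planes.

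\subsection{The boundary term}

\begin{lemma}\label{lem:boundary}
For $n=4$, the plane $B_2$ is $Q$-invariant.
\end{lemma}

\begin{proof}
Let $n$ be $2$ or $4$. Let $f\in Q$ lift the rotation that exchanges the two boundary circles $\alpha,\alpha'$ of each annulus of $A_2$. Following $f$ from $\alpha$ to $\alpha'$ and returning along the annulus gives an automorphism of the flat bundle over $\alpha$ that reverses the circle. Its matrix conjugates the unipotent $\rho(\mu)$ to its inverse, so it has eigenvalues $\pm i$. It therefore acts on $H^1(\alpha)\cong V/(\mu-1)V$ as $-\eta^{n-1}$, where $\eta=\pm i$ does not depend on $n$. Since $f^2=-1$, the line of $H^1(\alpha)\oplus H^1(\alpha')$ determined by the annulus is an eigenline of $f$, with eigenvalue $-\eta^{n-1}$.

Let $\eta_1,\eta_2$ be the values for the two annuli. For $n=2$ we have $P(S)=0$, so the ratio \eqref{eqn:ratio} for the mutation $f$ is $\eta_1\eta_2$. This ratio is $1$ by the theorem of \cite{MP}, and hence $\eta_1=-\eta_2$. Thus for $n=4$ the two lines of $B_2$ also have opposite eigenvalues. A lift of either other rotation anticommutes with $f$ and exchanges the two pairs of circles. So it exchanges the two lines.
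\end{proof}

\subsection{A pairing and an invariant plane}

Now let $n=4$. The space $P(S)\cong\C^4$ is the image of $H^1(S,\partial S)$. The cup product and the invariant skew form on $V$ give it a nondegenerate, $Q$-invariant, symmetric form.

Each $L_k$ is isotropic. Indeed, two of its classes lift to $H^1(M_k,A_k)$, and their product vanishes on $(S,\partial S)$, which is a boundary modulo $A_k$. Since $P(S)=L_1\oplus L_2$, both $L_k$ are planes.

\begin{proposition}\label{prop:eichler}
There is a $Q$-invariant isotropic plane $\mathcal E\subset P(S)$ with $\mathcal E\cap L_2=0$.
\end{proposition}

\begin{proof}
Let $\Gamma\subset\Gamma_2\subset\SL$ be the images of $\pi_1(S)$ and $\pi_1(M_2)$. The surface $S$ has no accidental parabolics. Otherwise the annulus theorem would join a nonperipheral simple curve of $S$ to a meridian by an embedded annulus, and this would produce a sphere meeting $K$ in three points. Neither $M_k$ is an interval bundle, because a ball contains no projective plane. Hence $\Gamma$ is quasi-Fuchsian \cite{Thurston,Bonahon}.

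Let $\Omega$ be the component of its domain of discontinuity on the side of $\widetilde S$ away from $\widetilde M_2$. The half-spaces cut off by the boundary planes of $\widetilde M_2$ are disjoint, so
\begin{equation}\label{eqn:disjoint}
\gamma\Omega\cap\Omega=\emptyset\qquad\text{for }\gamma\in\Gamma_2\setminus\Gamma.
\end{equation}
Identify $V$ with the sections of $\mathcal O(3)$ on $\mathbf P^1$, that is, with cubic polynomials in a variable $\zeta$.

\emph{Cusp forms.} The bundle $\mathcal O(-1)$ descends to a square root of the canonical bundle of the four-punctured sphere $\Omega/\Gamma$. The peripheral elements are unipotent, so it extends over the punctures as a square root of the logarithmic canonical bundle. The extension has degree one. Cusp forms of weight five are then the sections of a bundle of degree $5-4=1$, and they form a two-dimensional space.

A cusp form $\varphi$ defines a closed, $\Gamma$-invariant, $V$-valued form
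$$\alpha_\varphi=\varphi(z)(\zeta-z)^3\,dz .$$
At each cusp it has an exponentially decreasing invariant primitive, so $[\alpha_\varphi]\in P(S)$. Let $\mathcal E$ be the space of these classes. It is isotropic because $dz\wedge dz=0$. The rotations preserve the orientation of $S$, so the matrices that realize them normalize $\Gamma$ and preserve $\Omega$. Hence $\mathcal E$ is $Q$-invariant.

It remains to show that $[\alpha_\varphi]$ is not orthogonal to $L_2$ when $\varphi\neq0$. This gives both $\dim\mathcal E=2$ and $\mathcal E\cap L_2=0$.

\emph{Potentials.} Choose a smooth, $\Gamma$-invariant, $\mathcal O(3)$-valued $(0,1)$-form $\nu$ on $\Omega$, compactly supported modulo $\Gamma$, with $\int_{\Omega/\Gamma}\varphi\,\nu\,dz\ne0$. By \eqref{eqn:disjoint} we can extend $\nu$ to $\Gamma_2\Omega$ by invariance, and by zero elsewhere. In the spherical metric,
$$|\nu|(\gamma z)=|\gamma'(z)|^{1/2}\,|\nu|(z).$$
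Each element of $\Gamma_2$ maps $\Omega$ into $\Omega$ or into its complement. So $\Gamma_2$ is a normal family on $\Omega$, its derivatives are bounded on compact subsets, and $\nu$ is bounded. As $H^1(\mathbf P^1,\mathcal O(3))=0$, there is a continuous section $f$ of $\mathcal O(3)$ with $\bar\partial f=\nu$. It is smooth on $\Omega$.

For $\gamma\in\Gamma_2$, the section $c(\gamma)=\gamma f-f$ is holomorphic, so $c$ is a cocycle with values in $V$. A meridian $\gamma$ is unipotent and acts trivially on the fibre of $\mathcal O(3)$ over its fixed point. Thus $c(\gamma)$ vanishes at that point, which means that $c(\gamma)\in(\gamma-1)V$. Hence $[c]\in L_2$.

\emph{The product.} For $z\in\Omega$ put
$$jf(z)=\sum_{p=0}^3\partial_z^pf(z)\,\frac{(\zeta-z)^p}{p!}\in V.$$
The operator $j$ commutes with $\SL$ and fixes the elements of $V$. So $d(jf)$ is $\Gamma$-invariant and represents $\pm[c]$ on $S$. Its $(0,1)$-part is $j\nu$. Pairing a polynomial with $(\zeta-z)^3$ evaluates it at $z$, up to a nonzero constant. Therefore, up to a nonzero constant,
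$$[c]\cup[\alpha_\varphi]=\int_{\Omega/\Gamma}\varphi\,\nu\,dz\neq0 .$$
There is no contribution from the cusps. Indeed, with a cusp placed at $\infty$, the function $f$ is holomorphic and $O(|z|^3)$ in a horodisc. So $d(jf)$ grows at most polynomially, while the primitive of $\alpha_\varphi$ decreases exponentially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Only $(4,+1)$ has to be proved. The isotropic planes transverse to $\mathcal E$ form an affine line with direction $\Lambda^2\mathcal E$: given one of them, the others are the graphs of the skew maps from it to $\mathcal E$. The group $Q$ acts affinely on this line. The linear part is trivial, because $Q$ has determinant one on $\mathcal E$. A finite group of translations is trivial, so $L_2$ is $Q$-invariant. By Lemma~\ref{lem:boundary}, both determinants in \eqref{eqn:ratio} equal one.
\end{proof}

\section{Montesinos knots}\label{sec:montesinos}

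From now on $n$ and $\eps$ are arbitrary.

\subsection{The knots}

We place two-string tangles in $\Delta\times[0,1]$, where $\Delta$ is a disc, with two ends on the left and two on the right, and we add them by juxtaposition. The exterior of a tangle has a pair of pants $\Pi$ at each end. Their groups are generated by meridians $x,y$ on the left and $x',y'$ on the right, with $xy=x'y'=\gamma$, the class of $\partial\Delta$.

Let $[j]$ be the tangle with $j$ half twists. For $k\ge1$ and $m\in\mathbf Z$, let $R(k,m)$ be the rational tangle obtained from $[2k]$ by giving $m$ full twists to its two lower ends. Its group is free on two meridians $x,w$, and
\begin{equation}\label{eqn:words}
g=(xw)^k,\quad x'=gxg^{-1},\quad c=x'^{-1}x,\quad y=twt^{-1},\quad y'=cy,
\end{equation}
where $t=c^m$. Thus $R(k,m)$ arises from $R(k,0)$ by twisting along a circle $O$. The exterior of $R(k,0)\cup O$ has group $\langle x,w,t\mid[t,c]\rangle$, and \eqref{eqn:words} still holds there. The elements $t$ and $c$ are the meridian and longitude of $O$.

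Fix $r\ge3$ and $k_1,\dots,k_r\ge1$. Let $K(e,m)$ be the Montesinos knot that closes
$$R(k_1,m_1)+\dots+R(k_r,m_r)+[1]+[2e].$$
Rational tangles are symmetric under the three rotations, so interchanging two adjacent summands $R$ is a Conway mutation. The rotation involved reverses each string, so by tubing it is also a genus two mutation.

Let $O_1,\dots,O_r$ be the twisting circles, and let $O_0$ be the circle $\partial\Delta$ around $[2e]$. The exterior of $\mathcal L=K(e,m)\cup O_0\cup\dots\cup O_r$ does not depend on $(e,m)$. For suitable $(e,m)$, this link is obtained from a reduced alternating diagram of a prime knot, not a 2-braid, by adding nonparallel crossing circles. So it is hyperbolic \cite{Adams86}, and its twice-punctured discs are totally geodesic \cite{Adams85}.

\subsection{Transfer operators}

Let $H,E,F$ be the standard basis of $\mathfrak{sl}(2,\C)$, and put $D=E-F$. A representation of $\pi_1(\Pi)$ with $\tr x=\tr y=2\eps$ and $\tr\gamma\neq\pm2$ is conjugate to
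\begin{equation}\label{eqn:model}
\gamma=\diag(\lambda,\lambda^{-1}),\qquad x=\eps\big(1+\omega(H+D)\big),\qquad \omega=\frac{\lambda-1}{\lambda+1}.
\end{equation}
We assume that $\lambda$ is not a root of unity. \emph{Generic} will mean outside a countable set.

Let $Z$ be the space of cocycles $\pi_1(\Pi)\to V$, and let $B$ be the subspace of coboundaries $\partial v:a\mapsto(1-a)v$. Put
$$Z'=\{z\mid z(x)\in(x-1)V,\ z(y)\in(y-1)V\},\qquad Z_0=\{z\mid z(\gamma)=0\},$$
$$Z_0'=Z_0\cap Z',\qquad P=Z_0'/(Z_0\cap B).$$
The space $Z_0\cap B$ is zero for $n$ even and a line for $n$ odd.

Consider a tangle whose strings run from left to right, with a representation that equals \eqref{eqn:model} on the left. There is a matrix $h$, unique up to sign and commuting with $\gamma$, such that $x'=hxh^{-1}$ and $y'=hyh^{-1}$. Suppose that each $z\in Z$ extends uniquely to a cocycle of the tangle group. The \emph{transfer} $T:Z\to Z$ is then defined by
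$$(Tz)(x)=h^{-1}z(x'),\qquad (Tz)(y)=h^{-1}z(y').$$
When tangles are added, the matrices $h$ multiply and the transfers compose. We have $(Tz)(\gamma)=h^{-1}z(\gamma)$ and $T\partial v=\partial(h^{-1}v)$. Thus $T$ preserves $Z_0$, $Z'$ and $B$, and it acts on $P$. For $R(k,m)$ it is diagonal on $Z/Z'=V/(x-1)V\oplus V/(y-1)V$, because the strings join $x$ to $x'$ and $y$ to $y'$.

Write $T_j,h_j$ for the summand $R(k_j,m_j)$, and put $W=T_r\cdots T_1$. Write $\sigma,h_\sigma$ for $[1]$; from \eqref{eqn:model} one finds $h_\sigma^2=-\gamma$. For $[2e]$ we take $h_0=\gamma^e$, and its transfer is
\begin{equation}\label{eqn:T0}
T_0z=z+\partial\big(h_0^{-1}\Psi_0\,z(\gamma)\big).
\end{equation}
Here $\Psi_0$ equals $(h_0-1)(\gamma-1)^{-1}$ on the nonzero weight spaces of $\gamma$, and equals $e$ on the zero weight space. For a representation of the knot group we choose the signs so that $h_0h_\sigma h_1\cdots h_r=1$.

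\begin{lemma}\label{lem:formula}
Suppose that $K(e,m)$ is hyperbolic and that the transfers are defined for the lift of its holonomy. Then
$$\tor_n^\eps(K(e,m))=\pm C\,d,\qquad d=\det\big(T_0\sigma W-1:Z'/B\to Z_0'\big).$$
Interchanging two adjacent summands $R$ leaves $C\ne0$ unchanged and interchanges the corresponding factors of $W$. Up to a nonzero factor depending only on $\lambda$ and the choice of bases, $\det(1-\sigma W|_P)$ equals $d$ if $n$ is even, and equals the coefficient of $e$ in $d$ if $n$ is odd.
\end{lemma}

\begin{proof}
Apply \eqref{eqn:gluing} with $M_2$ the exterior of the whole sum and $M_1$ the exterior of the trivial tangle that closes it. Then
$$P(S)=\{(z,z')\in Z'\times Z'\mid z(\gamma)=z'(\gamma)\}/B.$$
The subspace $L_1$ is the diagonal and $L_2$ is the graph of $T_0\sigma W$. So $\delta$ is $d$ up to a choice of bases. Pull $b_2$ back from a fixed basis of $H^1(\Pi)$. Then $\tor(M_2,b_2)$ is, up to sign, the torsion of $\Pi$ times the torsions of the summands relative to their left ends. The factor $\delta_\partial$ depends only on $\lambda$ and on the transfer on $Z/Z'$, where the $T_j$ commute.

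The group of a rational tangle is carried by its boundary sphere, on which the rotations preserve characters. So the holonomy of the mutant has the same character on each summand. This proves the assertion about interchanges.

For $n$ even, $Z_0'=P\cong Z'/B$, and $T_0$ is trivial modulo $B$. For $n$ odd, \eqref{eqn:T0} shows that $T_0\sigma W-1$ depends on $e$ through $e$ times a fixed map of rank one. That map has kernel $P\subset Z'/B$ and image $Z_0\cap B$. The coefficient of $e$ is thus a constant times the determinant of the map $P\to P$ induced by $\sigma W-1$.
\end{proof}

\subsection{A density lemma}

We now let $t$ and $m$ vary independently. A \emph{datum of type $k$ over $\lambda$} is a triple $(w,t,h)$ in $\SL$ such that, with $x,y$ as in \eqref{eqn:model} and the notation \eqref{eqn:words},
$$y=twt^{-1},\quad tc=ct,\quad \tr c\neq\pm2,\quad h\gamma=\gamma h,\quad x'=hxh^{-1}.$$
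Given also $m\in\C$, we extend a cocycle on $\langle x,w\rangle$ by $z(t)=\Psi z(c)$. Here $\Psi$ equals $(t-1)(c-1)^{-1}$ on the nonzero weight spaces of $c$, and equals $m$ on the zero weight space. This defines a transfer that is a rational function of the datum and of $m$. When $t=c^m$ it is the transfer of $R(k,m)$.

The \emph{trivial datum} is $(y,1,\gamma^k)$. With $m=0$, its transfer is the identity on $Z_0$. By the implicit function theorem, the data near it are parametrized by $\lambda$ and an eigenvalue of $t$.

\begin{lemma}\label{lem:curve}
For generic $\lambda$, the data of type $k$ form a curve whose components are permuted transitively by changing the signs of $t$ and $h$.
\end{lemma}

\begin{proof}
The pair $(x,w)$ is irreducible, so it is determined up to conjugacy by $\xi=\tr(xw)$. If $xw$ has eigenvalues $\ell^{\pm1}$, then \eqref{eqn:model} gives
$$\tr c=2+\Big(\frac{\ell-1}{\ell+1}\Big)^2(\ell^k-\ell^{-k})^2,$$
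a nonconstant polynomial in $\xi$. So the pairs $(\xi,\kappa)$, where $\kappa$ is an eigenvalue of $c$, form an irreducible curve.

Conjugate so that $c=\diag(\kappa,\kappa^{-1})$ and $t=\diag(t_1,t_1^{-1})$, and put $\theta=(\kappa-1)/(\kappa+1)$. The matrices $x$, $xc^{-1}$, $w$ and $cw$ all have trace $2\eps$. Hence $\eps x$ has diagonal $(1+\theta,1-\theta)$, $\eps w$ has diagonal $(1-\theta,1+\theta)$, and $x_{12}x_{21}=w_{12}w_{21}=-\theta^2$. With $f=\lambda+\lambda^{-1}$, the remaining condition $\tr(xtwt^{-1})=f$ reads
$$x_{21}w_{12}\,t_1^2+2-2\theta^2+x_{12}w_{21}\,t_1^{-2}=f .$$
This is a quadratic equation in $t_1^2$, with discriminant $(f-2)(f-2+4\theta^2)$. For generic $f$ the discriminant has a simple zero on the curve of pairs $(\xi,\kappa)$, so the equation is irreducible.
\end{proof}

Consider the variety of tuples made of $\lambda$, $h_\sigma$ and data of types $k_1,\dots,k_r$ over $\lambda$. Let $\mathcal Y$ be its component through the trivial data, which has dimension $r+1$. The trivial data give a section through smooth points, so the generic fibre of $\mathcal Y$ is irreducible. It is the product of the curves through the trivial data. On $\mathcal Y$ we put $h_0=(h_\sigma h_1\cdots h_r)^{-1}$. Then $d$ is a rational function on $\mathcal Y\times\C^{r+1}$, where the last coordinates are $(e,m)$.

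\begin{lemma}\label{lem:density}
For suitable parities of $e$ and the $m_j$, the lifts of the holonomies of the knots $K(e,m)$ give a Zariski dense subset of $\mathcal Y\times\C^{r+1}$. This remains true if we require all $m_j$ to exceed a given bound, and $e$ to exceed a given function of $m$.
\end{lemma}

\begin{proof}
We use hyperbolic Dehn filling on $\mathcal L$, keeping the cusp of the knot complete \cite{Thurston,NZ}. The deformations are parametrized by $u=(u_0,\dots,u_r)$ near $0$, where $u_j$ is the logarithmic holonomy of the longitude of $O_j$. That of the meridian is $v_j=s_ju_j+O(|u|^2)$, with $s_j\notin\mathbf R$. Writing $m_0=e$, the holonomy of $K(e,m)$ for large parameters is the solution of
$$m_j=m_j(u):=(v_j-2\pi i)/u_j,\qquad j=0,\dots,r.$$

A lift of this family, with meridian of trace $2\eps$, gives data that are meromorphic in $u$. Changing the lift on the meridians of the $O_j$ allows us to change the signs of the $t_j$ and $h_j$ at will. The $u_j$ are independent, so by Lemma~\ref{lem:curve} some lift has Zariski dense image in $\mathcal Y$. At $u=0$ the longitudes $c_j$ and $\gamma$ have trace $-2$, since they bound totally geodesic twice-punctured discs. So the relations $t_j=c_j^{m_j}$ and $h_0=\gamma^e$ hold in $\SL$ for one choice of parities.

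Let $p$ be a regular function on $\mathcal Y\times\C^{r+1}$ that vanishes at the points in the statement. The functions $1/m_j(u)$ are local coordinates at $u=0$. Applying the identity theorem first in $1/e$ and then in each $1/m_j$, we see that $p(u,m(u))$ vanishes identically.

Ax's theorem \cite{Ax} says the following. If holomorphic germs $f_1,\dots,f_q$ are $\mathbf Q$-linearly independent modulo constants, then $\C(f_1,\dots,f_q,\exp f_1,\dots,\exp f_q)$ has transcendence degree at least $q$ plus the rank of their Jacobian. It applies to the $2r+2$ functions $u_j,v_j$, because $s_j\notin\mathbf R$, and the rank is $r+1$. Their exponentials are algebraic over $\C(\mathcal Y)$, which has transcendence degree $r+1$. So the $u_j,v_j$ are algebraically independent over $\C(\mathcal Y)$, and hence so are the $m_j(u)$. Therefore $p=0$.
\end{proof}

\subsection{The group generated by the transfers}

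Fix a generic $\lambda$. For each $k\ge1$, take the transfers of all data on the curve through the trivial datum of type $k$, with all $m\in\C$. Let $G_\lambda\subset\operatorname{GL}(Z_0)$ be the Zariski closure of the group they generate. It is connected, being generated by irreducible families that contain the identity. The products of generators are Zariski dense in it.

The operator $\sigma$ commutes with $G_\lambda$. Indeed, a flype shows that $[1]+R(k,m)$ and $R(k,m)+[1]$ are isotopic relative to the boundary, by an isotopy that preserves the character on the rational summand. So $\sigma T_j=T_j\sigma$ at the holonomies, and Lemma~\ref{lem:density} extends this to all data.

\begin{proposition}\label{prop:solvable}
Suppose that $\tor_n^\eps(K)=\pm\tor_n^\eps(K^\tau)$ for all but finitely many pairs of hyperbolic Montesinos knots related by a Conway mutation. Then $G_\lambda$ is solvable for generic $\lambda$.
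\end{proposition}

\begin{proof}
Put $\Phi(W)=\det(1-\sigma W|_P)^2$. For large parameters $K(e,m)$ has very short geodesics, so it is not one of the exceptions. By Lemmas~\ref{lem:formula} and~\ref{lem:density}, $d^2$ is unchanged, identically on $\mathcal Y\times\C^{r+1}$, when two adjacent factors of $W$ are interchanged. The same then holds for $\Phi$. This is true for all $r$ and all types, so $\Phi(W_1W_2W_3)=\Phi(W_2W_1W_3)$ on $G_\lambda$. Hence
\begin{equation}\label{eqn:coset}
\Phi(W'W)=\Phi(W)\qquad\text{for }W'\in[G_\lambda,G_\lambda],\ W\in G_\lambda .
\end{equation}

Next we check that $\Phi$ is not identically zero. For $n$ even this follows from Lemma~\ref{lem:formula}. For $n$ odd, fix large $m$ and let $X$ be the exterior of $K(0,m)\cup O_0$. By (c), at the holonomy of $X$, a cocycle that is a coboundary on $\mu$ and on $\gamma$ is a coboundary. This condition is open, because the hyperplanes $(\mu-1)V$ and $(\gamma-1)V$ vary continuously. So it holds at the holonomy of $K(e,m)$ for large $e$. A nonzero vector of $P$ fixed by $\sigma W$ would give a class on $X$ that violates it. By Lemma~\ref{lem:density} the transfers are defined at some of these holonomies, and there $\Phi\neq0$.

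Let $\bar G$ be the image of $G_\lambda$ in $\operatorname{GL}(P)$. Since $\sigma$ commutes with $\bar G$, the value $\Phi(W)$ depends only on the semisimple part of $W$. So $\Phi(W)\neq0$ for some $W$ in a maximal torus. If $\bar G$ were not solvable, this torus would contain a nontrivial one-parameter subgroup $\chi:\C^*\to[\bar G,\bar G]$. Then
$$\Phi(\chi(z)W)=\prod_j(1-a_jz^{q_j})^2,$$
with all $a_j\ne0$ and some $q_j\neq0$. Such a product cannot be a nonzero constant, which contradicts \eqref{eqn:coset}. So $\bar G$ is solvable. The actions on $Z_0\cap B$ and on $Z_0/Z_0'$ are abelian, and hence $G_\lambda$ is solvable.
\end{proof}

\section{Failure of invariance in the remaining cases}\label{sec:expansion}

Theorem~\ref{thm:main}(ii) follows from Proposition~\ref{prop:solvable} and the next result.

\begin{proposition}\label{prop:nonsolvable}
If $n\ge5$ or $(n,\eps)=(4,-1)$, then $G_\lambda$ is not solvable for generic $\lambda$.
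\end{proposition}

\subsection{Tangent vectors}

Identify $Z_0$ with $V$ by $z\mapsto z(x)$. For $s\in\C^*$, put
$$g=\diag(s,s^{-1}),\qquad x'=gxg^{-1},\qquad c=x'^{-1}x.$$
Let $Y\in\mathfrak{sl}(2,\C)$ commute with $c$, and let $\nu\in\C$. Define $\dot\Psi$ to be $Y(c-1)^{-1}$ on the nonzero weight spaces of $c$, and $\nu$ on its zero weight space. Define $\Sigma$ to be $(1-g^{-1})(1-\gamma^{-1})^{-1}$ on the nonzero weight spaces of $H$, and $0$ on its zero weight space. Finally, put
$$\beta=\frac{1-s^{-2}}{1-\lambda^{-2}}\,(Y-y^{-1}Yy)_{12}.$$

\begin{lemma}\label{lem:tangent}
Whenever it is defined, the operator
\begin{equation}\label{eqn:X}
X=\beta(H+D)+(1-x)\,\Sigma\,\Big((1-y^{-1})\dot\Psi x'^{-1}(1-g)+y^{-1}Yx^{-1}\Big)
\end{equation}
lies in the Lie algebra of $G_\lambda$.
\end{lemma}

\begin{proof}
First let $s=\lambda^k$. Take a curve of data through the trivial one, with $t=1+\theta Y+O(\theta^2)$ and $m=\theta\nu$. We compute to first order in $\theta$.

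View a cocycle as a homomorphism to $V\rtimes\SL$, and mark images with hats. Fix $\hat x=(a,x)$ and $\hat x\hat y=(0,\gamma)$. At $\theta=0$ we have $z(c)=x'^{-1}(1-g)a$. So $\hat t=\exp(\theta\hat Y)$, where
$$\hat Y=(\upsilon,Y),\qquad \upsilon=\dot\Psi x'^{-1}(1-g)a .$$
From $\hat w=\hat t^{-1}\hat y\hat t$ we get $\hat g=(\hat x\hat w)^k=\gamma^k\exp(\theta\hat J)$, with
$$\hat J=(b,J)=\sum_{j=0}^{k-1}\Ad_{\gamma^{-j}}\big(\hat Y-\Ad_{\hat y^{-1}}\hat Y\big).$$
Since $z(y^{-1})=\gamma^{-1}a$, the translation part is
$$b=\sum_{j=0}^{k-1}\gamma^{-j}\big((1-y^{-1})\upsilon+y^{-1}Yx^{-1}a\big).$$
Now $x'=hxh^{-1}$ with $h$ diagonal, and $H+D$ spans the centralizer of $x$ in the Lie algebra. So $J=\beta_0H+\beta(H+D)$ for some $\beta_0$, and $h=\gamma^k\exp(\theta\beta_0H)$. The coefficient of $H+D$ is $J_{12}$, which is the number $\beta$ defined above. It follows that $h^{-1}\hat x'h$ is the conjugate of $\hat x$ by $\exp\theta(b,\beta(H+D))$. Its translation part is
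$$a+\theta\big((1-x)b+\beta(H+D)a\big).$$

This gives \eqref{eqn:X}, except that $\Sigma$ takes the value $k$ on the zero weight space. The formula is linear in $(Y,\nu)$, and for $Y=c-c^{-1}$ it is rational in $s$ and $k$. The pairs $(\lambda^k,k)$ are Zariski dense in $\C^*\times\C$. So we may take $s$ arbitrary and replace $k$ by $0$.
\end{proof}

\subsection{Expansion at $\lambda=1$}

Suppose that $G_\lambda$ is solvable for uncountably many $\lambda$. By Lie's theorem, the operators \eqref{eqn:X} for such a $\lambda$ satisfy
\begin{equation}\label{eqn:trace}
\tr(X_1X_2X_3X_4)=\tr(X_1X_3X_2X_4).
\end{equation}
By rationality, \eqref{eqn:trace} then holds for all $\lambda$ for which the operators are defined.

Let $\lambda$ be near $1$, and choose $Y=\log c$ and $\nu=1$, so that $\dot\Psi=Y/(\exp Y-1)$. Then $X$ is a Laurent series in $\omega$ whose coefficients are Laurent polynomials in $s$. Identity \eqref{eqn:trace} is multilinear. So it also holds for the coefficients of the powers of $s$ in $X$, and for the leading terms in $\omega$ of these coefficients. We shall find three such leading terms with
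\begin{equation}\label{eqn:goal}
X_1X_3=0\qquad\text{and}\qquad\tr(X_1X_2X_3X_2)\neq0,
\end{equation}
which contradicts \eqref{eqn:trace}.

Write $x=\eps x_0$, $y=\eps y_0$ and $x'=\eps x_0'$. Let $H^{-1}$ be zero on the zero weight space. For $j\ge0$, let $p_j$ be the projection of $V$ onto the weights $\pm j$. From \eqref{eqn:model},
\begin{gather*}
x_0=\exp\omega(H+D),\qquad y_0=1+\omega(H-D)+O(\omega^2),\qquad\gamma=1+2\omega H+O(\omega^2),\\
Y=\omega(D-gDg^{-1})+O(\omega^2),\qquad gDg^{-1}=s^2E-s^{-2}F,\\
\Sigma=\tfrac1{2\omega}H^{-1}(1-g^{-1})+O(1),\qquad\beta=\tfrac\omega2(2-s^2-s^{-2})+O(\omega^2).
\end{gather*}
We shall use that $F^2E^2$ acts on the weight $j$ by a positive scalar whenever $j$ and $j+4$ are weights of $V$.

\subsubsection*{Case 1: $n$ is odd, or $\eps=+1$}

Here $x$ and $y$ act on $V$ as $x_0$ and $y_0$. The large parenthesis in \eqref{eqn:X} is
$$\omega\big(H(1-g)+Dg-gDg^{-1}\big)+O(\omega^2).$$
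Using $gDg^{-1}+g^{-1}Dg=(s^2+s^{-2})D$, we obtain
$$X=\tfrac\omega2(H+D)(1-H^{-1}D)\big(g+g^{-1}-s^2-s^{-2}\big)+O(\omega^2).$$
For $j\ge0$ with $j\neq2$, the coefficient of $s^j$ in this leading term is a nonzero multiple of
$$\Xi\,p_j,\qquad\text{where}\quad \Xi=H-DH^{-1}D .$$
The operator $\Xi$ changes weights by $0$ or $\pm4$. For $j\ne-2$, the product of its two entries between the weights $j$ and $j+4$ is $F^2E^2/(j+2)^2>0$. Its diagonal entry at weight zero is $(FE-EF)/2=0$.

If $n\ge5$ is odd, take $X_1=X_3=\Xi p_0$ and $X_2=\Xi p_4$. Then $X_1X_3=0$. The trace in \eqref{eqn:goal} is the square of the scalar $p_0\Xi p_4\Xi p_0$, which is a sum of two positive numbers.

If $n\ge6$ is even, take $X_1=\Xi p_5$, $X_2=\Xi p_1$ and $X_3=\Xi p_3$. Then $X_1X_3=0$, because no weight $\pm5$ differs from a weight $\pm3$ by $0$ or $\pm4$. The trace in \eqref{eqn:goal} is a sum of two positive terms, coming from the chains of weights $5,1,-3$ and $-5,-1,3$.

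\subsubsection*{Case 2: $n$ is even and $\eps=-1$}

Put $U=(1+y_0^{-1})\dot\Psi x_0'^{-1}$. Formula \eqref{eqn:X} becomes
$$X=\beta(H+D)+(1+x_0)\Sigma\,y_0^{-1}Yx_0^{-1}-(1+x_0)(1-\gamma^{-1})^{-1}(1-g^{-1})U(1-g).$$
Thus $X=\frac2\omega H^{-1}(g+g^{-1}-2)+O(1)$. The coefficients of $s^3$ and $s$ give the leading terms $X_1=H^{-1}p_3$ and $X_3=H^{-1}p_1$, up to scalars.

For $X_2$ we use the coefficient of $s^4$. The action of $g$ on $V$ involves only odd powers of $s$, while $U$, $Y$ and $\beta$ involve only even ones. The power $s^4$ does not occur in $\beta$ below order $\omega^2$. By the Campbell--Hausdorff formula, it does not occur in $Y$ below order $\omega^3$. So the first two summands of $X$ contribute $O(\omega^2)$.

In the third summand, the even part of $(1-g^{-1})U(1-g)$ is $U+g^{-1}Ug$. In both of these operators the coefficient of $\omega^q$ has degree at most $2q$ in $s$. For $U$, the terms of that degree are found by replacing $x_0,y_0$ by $1$ and $x_0'$ by $\exp\phi$, where $\phi=\omega s^2E$. For $g^{-1}Ug$, they are found by replacing $x_0,y_0^{-1}$ by $\exp\psi$ and $x_0'$ by $1$, where $\psi=-\omega s^2F$. The results are
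$$\frac{2\phi}{\exp\phi-1}=2-\phi+\frac{\phi^2}6+\cdots,\qquad \frac{(1+\exp\psi)\,\psi}{\exp\psi-1}=2+\frac{\psi^2}6+\cdots .$$
So the coefficient of $s^4$ in $X$ is $-\frac\omega6H^{-1}(E^2+F^2)+O(\omega^2)$, and we take $X_2=H^{-1}(E^2+F^2)$.

Clearly $X_1X_3=0$. For $n\ge4$, the trace in \eqref{eqn:goal} is a sum of two positive terms, coming from the pairs of weights $3,-1$ and $-3,1$. This proves Proposition~\ref{prop:nonsolvable}, and with it Theorem~\ref{thm:main}.\qed

\section{Genus two mutation}\label{sec:genus2}

The mutations of Section~\ref{sec:montesinos} are genus two mutations. So to prove Theorem~\ref{thm:genus2}, it remains to show that $\tor_4^{+1}$ is not invariant. We replace the strings of the tangles by tubes, each containing two strands of a new knot. The meridians of the tubes will have trace $-2$, which lets us use the case $(4,-1)$ of Proposition~\ref{prop:nonsolvable}.

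\subsection{The knots}

Thicken $K(0,0)$ to a solid torus. Let $K_*$ be a knot inside it made of two parallel strands with one extra crossing, and let $O'$ be a meridian of the solid torus.

Choose a slab $\Delta\times[0,1]$ between two summands, containing no crossings. Let $S'\subset\Delta$ be the four-holed sphere bounded by $\partial\Delta$, by the meridian $y$ of one tube, and by the meridians of the two strands of $K_*$ in the other tube. The meridian $x$ of that other tube splits $S'$ into $\Pi$ and a second pair of pants $\Pi'$. Let $O''\subset S'\times\{\frac12\}$ be a circle that surrounds $y$ and one of the two strands, and meets $x$ twice. Let $X$ be the exterior of
$$K_*\cup O_0\cup\dots\cup O_r\cup O'\cup O''.$$

Spread $O'$ over the boundary of the solid torus, except for the annulus $x\times[0,1]$. This shows that $X$ is obtained by gluing three pieces along pairs of pants:
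\begin{itemize}
\item the exterior of $\mathcal L$, cut open along $\Pi$;
\item the block $(S'\times[0,1])\setminus O''$, with cusps at $O''$, $\partial S'\times[0,1]$ and $x\times\{0,1\}$;
\item a product $\Pi'\times[0,1]$, which joins the two copies of $\Pi'$ in the block.
\end{itemize}
The first two pieces are hyperbolic with totally geodesic pants; the block is a union of four regular ideal octahedra \cite{Agol}. Hence $X$ is hyperbolic.

The circles $O_j$, $O'$ and $O''$ bound disjoint discs. So large twists along them turn $K_*$ into hyperbolic knots in $S^3$. For these knots, interchanging two adjacent summands $R$ is a genus two mutation, along the boundary of the exterior of their thickened sum.

\subsection{Proof of Theorem~\ref{thm:genus2}}

Suppose that $\tor_4^{+1}$ is invariant under these mutations. Consider the lifts of the holonomy of $X$ that are limits of the lifts with $\eps=+1$ for these knots. Each cusp has an element of trace $-2$, namely a filling slope or a longitude of the knot. By (b) these lifts are acyclic, and so are their small deformations. The longitudes of $O'$ and of the $O_j$ bound totally geodesic pants and have trace $-2$. Hence, by changing the parities of the twists, we obtain all choices of signs on the meridians of these circles.

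Filling a cusp changes the torsion by a factor that depends only on the holonomy of the core, and mutation preserves that holonomy. So $X$ and its mutant have equal torsions at all large fillings. By the identity theorem, as in Lemma~\ref{lem:density}, they have equal torsions at all small deformations that keep the cusp of $K_*$ complete.

Now keep the cusp of $O'$ complete as well. Then $x$ and $y$ have trace $-2$, so on the first piece we are in the setting of Section~\ref{sec:montesinos} with $(n,\eps)=(4,-1)$. In particular $P=H^1(\Pi)\cong\C^4$. The deformations of $X$ are the deformations of its pieces with a common $\lambda$. We may therefore fix a generic $\lambda$ and a deformation of the block in which $O''$ is loxodromic, independently of the types $k_j$. The data of the first piece still vary in an open set.

The curve $x$ is acyclic, so $H^1(S')=H^1(\Pi)\oplus H^1(\Pi')$. The curve $O''$ is also acyclic, so the block induces an isomorphism $\Theta$ between the cohomologies of its two ends. It is the identity on the cohomology of each of the two pants of $S'\setminus O''$. The product piece induces an isomorphism $\sigma'$ of $H^1(\Pi')$, which becomes $-\sigma'$ when we change the sign on the meridian of $O'$. By Mayer--Vietoris along the pants, the square of the torsion is
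$$\Phi_\pm(W)=\det\big(1-(\sigma W\oplus\pm\sigma')\,\Theta\big)^2,$$
up to a nonzero factor that does not depend on the order of the summands.

At the points where $O_0,\dots,O_r$ are filled, mutation interchanges two factors of $W$, as in Lemma~\ref{lem:formula}. By the identity theorem and Lemma~\ref{lem:curve}, $\Phi_\pm$ is unchanged by such interchanges for all data. Thus both $\Phi_+$ and $\Phi_-$ satisfy \eqref{eqn:coset}. By acyclicity, neither vanishes identically on $G_\lambda$.

As in Section~\ref{sec:four}, the cup product defines a nondegenerate symmetric form on
$$P(S')=P\oplus P',\qquad P'=\ker\big(H^1(\Pi')\to H^1(\partial\Pi')\big)\cong\C^2 .$$
The sum is orthogonal. The maps $\Theta$, $\sigma'$, $\sigma$ and the transfers are isometries, by the argument that showed $L_k$ to be isotropic. Since $h_\sigma^2=-\gamma$, we have $\sigma^2=-1$ on $P$. So the eigenspaces of $\sigma$ are two isotropic planes $P^+$ and $P^-$, dual to each other, and $G_\lambda\subset\operatorname{GL}(P^+)$. By Proposition~\ref{prop:nonsolvable}, $[G_\lambda,G_\lambda]=\operatorname{SL}(P^+)$. This group acts transitively on the vectors of $P=P^+\oplus(P^+)^*$ of any given nonzero norm.

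For each sign, let $\mathcal U_\pm$ be the space of $(p,q)\in P\oplus P'$ such that $\Theta(p,q)=(p',q')$ with $\pm\sigma'q'=q$. Its dimension is at least four. If its projection to $P$ is isotropic, that projection has dimension at most two, and then $\mathcal U_\pm\supset P'$. This cannot happen for both signs, because $P'\neq0$.

So for one of the signs there is $(p,q)\in\mathcal U_\pm$ with $p$ of nonzero norm, and then $p'$ has the same norm. Choose $W\in G_\lambda$ with $\Phi_\pm(W)\ne0$. By transitivity there is $W'\in[G_\lambda,G_\lambda]$ with $\sigma W'Wp'=p$. Then $(p,q)$ is fixed by $(\sigma W'W\oplus\pm\sigma')\Theta$, so $\Phi_\pm(W'W)=0$. This contradicts \eqref{eqn:coset} and proves Theorem~\ref{thm:genus2}.\qed

\medskip

The knots we obtain depend on $n$, and the proof gives no bound on their size. This leaves the following open.

\begin{question}
Is there a single pair of Conway mutants that is distinguished by $\tor_4^{-1}$ and by $\tor_n^{\pm1}$ for every $n\ge5$?
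\end{question}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Adams85} C. Adams, Thrice-punctured spheres in hyperbolic 3-manifolds, \emph{Trans. Amer. Math. Soc.} 287 (1985), 645--656.

\bibitem{Adams86} C. Adams, Augmented alternating link complements are hyperbolic, in \emph{Low-dimensional topology and Kleinian groups}, London Math. Soc. Lecture Note Ser. 112 (1986), 115--130.

\bibitem{Agol} I. Agol, Small 3-manifolds of large genus, \emph{Geom. Dedicata} 102 (2003), 53--64.

\bibitem{Ax} J. Ax, On Schanuel's conjectures, \emph{Ann. of Math.} 93 (1971), 252--268.

\bibitem{Bers} L. Bers, Inequalities for finitely generated Kleinian groups, \emph{J. Analyse Math.} 18 (1967), 23--41.

\bibitem{Bonahon} F. Bonahon, Bouts des vari\'et\'es hyperboliques de dimension 3, \emph{Ann. of Math.} 124 (1986), 71--158.

\bibitem{DFJ} N. Dunfield, S. Friedl and N. Jackson, Twisted Alexander polynomials of hyperbolic knots, \emph{Exp. Math.} 21 (2012), 329--352.

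\bibitem{DGST} N. Dunfield, S. Garoufalidis, A. Shumakovitch and M. Thistlethwaite, Behavior of knot invariants under genus 2 mutation, \emph{New York J. Math.} 16 (2010), 99--123.

\bibitem{Eichler} M. Eichler, Eine Verallgemeinerung der Abelschen Integrale, \emph{Math. Z.} 67 (1957), 267--298.

\bibitem{MP12} P. Menal-Ferrer and J. Porti, Twisted cohomology for hyperbolic three manifolds, \emph{Osaka J. Math.} 49 (2012), 741--769.

\bibitem{MP} P. Menal-Ferrer and J. Porti, Mutation and $\SL$-Reidemeister torsion for hyperbolic knots, \emph{Algebr. Geom. Topol.} 12 (2012), 2049--2067. Preprint version: arXiv:1108.2460.

\bibitem{MP14} P. Menal-Ferrer and J. Porti, Higher-dimensional Reidemeister torsion invariants for cusped hyperbolic 3-manifolds, \emph{J. Topol.} 7 (2014), 69--119.

\bibitem{Milnor} J. Milnor, Whitehead torsion, \emph{Bull. Amer. Math. Soc.} 72 (1966), 358--426.

\bibitem{NZ} W. Neumann and D. Zagier, Volumes of hyperbolic three-manifolds, \emph{Topology} 24 (1985), 307--332.

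\bibitem{Porti} J. Porti, Torsion de Reidemeister pour les vari\'et\'es hyperboliques, \emph{Mem. Amer. Math. Soc.} 128 (1997), no. 612.

\bibitem{Ruberman} D. Ruberman, Mutation and volumes of knots in $S^3$, \emph{Invent. Math.} 90 (1987), 189--215.

\bibitem{Thurston} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Tillmann} S. Tillmann, Character varieties of mutative 3-manifolds, \emph{Algebr. Geom. Topol.} 4 (2004), 133--149.

\bibitem{Wada} M. Wada, Twisted Alexander polynomial for finitely presentable groups, \emph{Topology} 33 (1994), 241--256.

\end{thebibliography}

\end{document}
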